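# Polygons are totally geodesic for the elastic metric: a proof by interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Bruveris, Harms and Michor proved that closed polygons form totally geodesic submanifolds of the space of Lipschitz immersions with the scale-invariant $H^1$-metric, and that polygonal geodesics are solitons. We give a short elementary proof, valid in every dimension. Along a path of polygons, the momentum and the first variation of the energy depend only on the vertex values of a variation. This gives the soliton property and shows that polygonal geodesics are ambient geodesics. Gronwall's inequality then shows that an edge cannot bend. The proof needs neither Christoffel symbols nor an infinite-dimensional existence theorem, and it applies to all elastic metrics.

## 1. The theorem

Let $S^1=\mathbb R/2\pi\mathbb Z$ and $d\ge2$. A prime denotes $\partial_\theta$ and a dot denotes $\partial_t$.

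Let $V$ be the space of Lipschitz maps $k:S^1\to\mathbb R^d$ modulo translations, with norm $\|k'\|_\infty$. The derivatives $k'$ are exactly the functions of mean zero in $L^\infty(S^1,\mathbb R^d)$. The immersions form the open subset
$$M=\{c\in V:\ \operatorname{ess\,inf}|c'|>0\},$$
which carries the metric
$$G_c(h,k)=\frac1{\ell_c}\int_{S^1}\frac{\langle h',k'\rangle}{|c'|}\,d\theta,\qquad \ell_c=\int_{S^1}|c'|\,d\theta. \tag{1}$$

Fix $n\ge2$ *nodes* $\theta_1<\dots<\theta_n<\theta_{n+1}=\theta_1+2\pi$, and call $I_i=(\theta_i,\theta_{i+1})$ the *cells*. Indices are taken modulo $n$, and $\Delta_ik=k(\theta_{i+1})-k(\theta_i)$. Let $P\subset V$ be the finite-element space of maps that are affine on each cell, and put $N=M\cap P$.

Linear interpolation at the nodes is a bounded projection $\Pi:V\to P$, and the nodal values identify $P$ with $(\mathbb R^d)^n/\mathbb R^d$. The set $N$ is the open subset of $P$ where all $\Delta_ic\neq0$. So $N$ is a split submanifold of $M$ of dimension $(n-1)d$. On $N$, formula (1) becomes the smooth Riemannian metric $\ell_c^{-1}\sum_i\langle\Delta_ih,\Delta_ik\rangle/|\Delta_ic|$.

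As in [1], geodesics are the critical points of the energy
$$E(c)=\frac12\int G_c(\dot c,\dot c)\,dt.$$
That is, a $C^1$ path $c$ in $M$ is a *geodesic of $M$* if, on every compact time interval, $dE(c)k=0$ for all $C^1$ paths $k$ in $V$ that vanish at the two ends. *Geodesics of $N$* are defined in the same way, with $N$ and $P$ in place of $M$ and $V$. The *momentum* of a path is the linear form $G_c(\dot c,\cdot)$ on $V$.

**Theorem 1** (the Main Theorem of [1]). *The submanifold $N$ is totally geodesic in $M$, and its geodesics are solitons. Precisely:*

**(a)** *Every geodesic of $N$ is a geodesic of $M$.*

**(b)** *A geodesic of $M$ that is tangent to $N$ at one time lies in $N$ on its whole interval of definition.*

**(c)** *The momentum of a geodesic of $N$ is at all times a sum of delta distributions:*
$$G_c(\dot c,k)=\sum_{i=1}^n\langle p_{i-1}-p_i,\ k(\theta_i)\rangle\quad\text{for all }k\in V,\qquad\text{where } p_i=\frac{\Delta_i\dot c}{\ell_c\,|\Delta_ic|}.$$

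The deltas in (c) stay at the parameter values $\theta_i$, so they are carried along with the moving vertices $c(t,\theta_i)$. Their weights sum to zero, as they must for a linear form on $V$.

Statements (a) and (b) are the two usual meanings of "totally geodesic". Their equivalence relies on existence and uniqueness of ambient geodesics, which is not automatic for a weak metric, so we prove both. Since $N$ is a finite-dimensional Riemannian manifold, they imply that every initial condition in $TN$ determines exactly one maximal geodesic of $M$, namely the geodesic of $N$.

## 2. Previous work and what is new

Theorem 1 is due to Bauer, Bruveris, Harms and Michor [1, Theorem 4.1 and Corollary 4.7], who state it for equally spaced nodes. In the numbering of the arXiv version, their proof has five stages.

1. Invert the arc-length derivative on function spaces that depend on the curve (Lemmas 2.7 and 3.2).
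2. Solve the Euler–Lagrange equation for the acceleration, obtaining $\ddot c=\Gamma_c(\dot c,\dot c)$ with a nonlocal Christoffel map $\Gamma$ (Theorem 2.8).
3. Prove that $\Gamma$ is smooth on the Banach manifold and apply the Picard–Lindelöf theorem there (Appendix A and Theorem 2.9).
4. Check that $\Gamma$ preserves piecewise linear maps (Theorem 4.1).
5. Identify the momentum by passing to constant speed and taking distributional derivatives (Lemmas 4.6 and B.1).

For $d=2$, the same paper points to a second approach, through the complex square-root map of Younes, Michor, Shah and Mumford [2]. Related transforms exist for general elastic metrics [3, 4]. They make the geometry of open curves explicit, but turn closedness into a nonlinear constraint. Recent work on discrete curves [5] quotes Theorem 1 from [1], and I know of no other proof for closed curves in all dimensions.

**The new contribution is the proof in Section 3.** It uses none of the five stages. One telescoping sum proves (a) and (c) together. Part (b) follows by comparing two points on the same edge. The Lagrange multiplier of the closing condition cancels in this comparison, so it never has to be computed. Beyond basic calculus and integration, the only results used are the lemmas of du Bois-Reymond and Gronwall for continuous functions of one real variable.

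Section 4 gives two by-products that, to my knowledge, are also new. The first extends the theorem to the other first-order metrics for which the introduction of [1] predicts it. The second is a converse: up to reparametrization, every nonconstant soliton geodesic is polygonal.

The individual ideas are classical. The telescoping sum is the reason that linear finite elements for the one-dimensional Poisson equation are exact at the nodes; see Tong [6]. The comparison in (b) is the usual uniqueness argument for ordinary differential equations. The coordinate $c'$ is mentioned in [1, Remark 2.3]. Analogous piecewise linear solitons are known for the Hunter–Saxton equation; see [7].

## 3. Proof of Theorem 1

### The first variation

Let $c$ be a $C^1$ path in $M$, defined on a compact time interval. Write
$$u=c',\qquad \ell=\int_{S^1}|u|\,d\theta,\qquad e=G_c(\dot c,\dot c)=\frac1\ell\int_{S^1}\frac{|\dot u|^2}{|u|}\,d\theta .$$
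The scalars $\ell$ and $e$ depend only on $t$. The functions $u$, $\dot u$ and $1/|u|$ are uniformly bounded, so we may differentiate $E=\frac12\int e\,dt$ under the integral signs. The variation of $|u|$ in the direction $k$ is $\langle u,k'\rangle/|u|$, and the quotient rule gives
$$dE(c)k=\iint\big(\langle p,\dot k'\rangle+\langle f,k'\rangle\big)\,d\theta\,dt, \tag{2}$$
where
$$p=\frac{\dot u}{\ell\,|u|},\qquad f=-\frac12\Big(\ell\,|p|^2+\frac e\ell\Big)\frac u{|u|}. \tag{3}$$
Both $p$ and $f$ are continuous paths in $L^\infty$. By (1), the momentum is $G_c(\dot c,k)=\int\langle p,k'\rangle\,d\theta$.

### Proof of (a) and (c)

If a function $w$ has a constant value $w_i$ on each cell $I_i$, then for every Lipschitz $k$,
$$\int_{S^1}\langle w,k'\rangle\,d\theta=\sum_i\langle w_i,\Delta_ik\rangle=\sum_i\langle w_{i-1}-w_i,\ k(\theta_i)\rangle. \tag{4}$$

Let $c$ be a geodesic of $N$. At each time, $u$ and $\dot u$ are constant on each cell. By (3), so are $p$ and $f$. Taking $w=p$ in (4) gives (c).

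Applying (4) to both terms of (2) shows that $dE(c)k$ depends only on the values of $k$ at the nodes. Hence, for every variation $k$ in $V$,
$$dE(c)k=dE(c)(\Pi k)=0,$$
because $\Pi k$ is a variation in $P$. This is (a).

### Proof of (b)

Let $c$ be any geodesic of $M$, defined on $[0,T]$. In (2), use variations $\varphi(t)k$, with $k\in V$ fixed and $\varphi$ a scalar test function. The du Bois-Reymond lemma gives
$$\frac d{dt}\int\langle p,k'\rangle\,d\theta=\int\langle f,k'\rangle\,d\theta .$$
So $p(t)-p(0)-\int_0^tf\,d\tau$ is orthogonal to every bounded function of mean zero. It is therefore a vector $\lambda(t)\in\mathbb R^d$, independent of $\theta$. Since also $\dot u=\ell|u|p$, the pair $z=(u,p)$ satisfies, in $L^\infty$,
$$z(t)=z(0)+\int_0^tF_\tau(z(\tau))\,d\tau+(0,\lambda(t)). \tag{5}$$
Here $F_\tau$ acts pointwise in $\theta$, by
$$F_\tau(x,y)=\Big(\ell(\tau)\,|x|\,y,\ \ -\frac12\Big(\ell(\tau)|y|^2+\frac{e(\tau)}{\ell(\tau)}\Big)\frac x{|x|}\Big).$$
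The essential values of $z$ lie in a set $\{r\le|x|\le R,\ |y|\le R\}$ with $r>0$. On this set the maps $F_\tau$, $0\le\tau\le T$, have a common Lipschitz constant $C$.

Fix a cell $I$, and let $\omega(t)$ be the oscillation of $z(t)$ on it:
$$\omega(t)=\operatorname*{ess\,sup}_{(\theta,\eta)\in I\times I}|z(t,\theta)-z(t,\eta)|.$$
Oscillation is a continuous seminorm on $L^\infty$ that vanishes on constants. Applying it to (5) removes $\lambda(t)$ and gives
$$\omega(t)\le\omega(0)+C\int_0^t\omega(\tau)\,d\tau .$$

If $c$ is tangent to $N$ at time $0$, then $\omega(0)=0$, and Gronwall's lemma gives $\omega\equiv0$. Thus $c'(t)$ is constant on every cell, that is, $c(t)\in N$ for $0\le t\le T$. Shifting and reversing time gives (b) in general. $\qquad\blacksquare$

This proves the Main Theorem of [1] in full. Well-posedness for arbitrary Lipschitz initial data is a separate result [1, Theorem 2.9], which is neither used nor reproved here.

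## 4. Two by-products

Nothing in this section is needed for Theorem 1.

**Proposition 2** (other first-order metrics). *Let $\Phi:(0,\infty)\to(0,\infty)$ be smooth. Let $A$ be a smooth map from $\mathbb R^d\setminus\{0\}$ to the symmetric positive definite $d\times d$ matrices. Then Theorem 1 holds for the metric*
$$G_c(h,k)=\Phi(\ell_c)\int_{S^1}\langle A(c')h',k'\rangle\,d\theta,$$
*where $p_i$ in (c) is now the value of $\Phi(\ell_c)A(c')\dot c'$ on $I_i$.*

*Proof.* Put $e=G_c(\dot c,\dot c)$ as before. Differentiation gives (2) with
$$p=\Phi(\ell)A(u)\dot u,\qquad f=\frac{\Phi(\ell)}2\,\nabla_x\langle A(x)\dot u,\dot u\rangle\Big|_{x=u}+\frac e2\,\frac{d\log\Phi}{d\ell}\,\frac u{|u|}.$$
Since $A(u)$ is invertible, $\dot u$ and $f$ are pointwise smooth functions of $(\ell,e,u,p)$ on the open set $\{\ell>0,\ u\ne0\}$. In particular, they are Lipschitz on its compact subsets. Also, $p$ is constant on any cell where $u$ and $\dot u$ are constant. Section 3 uses nothing else about the form of $p$ and $f$. $\blacksquare$

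The choice $\Phi=1$, $A(x)=|x|^{-1}\mathrm{Id}$ gives the $H^1$-metric without the length factor. The choice
$$\Phi=1,\qquad A(x)=\frac1{|x|}\Big(a^2\,\frac{xx^{\top}}{|x|^2}+b^2\Big(\mathrm{Id}-\frac{xx^{\top}}{|x|^2}\Big)\Big),\qquad a,b\neq0,$$
gives the two-parameter elastic metrics, in any dimension. These cover both extensions proposed in the introduction of [1].

**Proposition 3** (solitons are polygons). *Let $c$ be a nonconstant geodesic of $M$ for the metric (1), defined on an open interval. Suppose that its momentum is at each time a sum of at most $m$ delta distributions, at points that may depend on time. Then there are a set of nodes and a bi-Lipschitz homeomorphism $\psi$ of $S^1$, both independent of time, such that $c(t)\circ\psi\in N$ for all $t$.*

*Proof.* Shift time so that $\dot c(0)\neq0$. Composition with an orientation-preserving bi-Lipschitz homeomorphism is a bounded linear automorphism of $V$ that preserves $M$ and $G$. It therefore preserves the hypotheses. After one such reparametrization, we may assume that $|u(0)|$ is constant.

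The momentum is the distribution $-p'$, so each $p(t)$ is piecewise constant with at most $m$ jumps. By (5), the function $t^{-1}\int_0^tf\,d\tau$ is piecewise constant with at most $2m$ jumps. Let $t\downarrow0$ along a sequence for which the jump points converge. These functions tend to $f(0)$ in $L^\infty$, so $f(0)$ is constant between consecutive limit points.

Since $e(0)>0$, formula (3) gives $u(0)/|u(0)|=-f(0)/|f(0)|$. Hence $u(0)$ is piecewise constant, and so is $\dot u(0)=\ell(0)|u(0)|\,p(0)$. Choose the nodes to include all their jumps and apply Theorem 1(b). $\blacksquare$
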